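# Infinitely many sign-changing solutions to the Yamabe problem with negative boundary mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M,g)$ be a positive compact Riemannian manifold of dimension $n\ge7$ whose boundary has a nonumbilic point. We show that the Yamabe problem with positive scalar curvature and any negative constant mean curvature has infinitely many sign-changing solutions, with unbounded energy. No symmetry, nondegeneracy or genericity is assumed. The solutions consist of a ground state, a boundary bubble, and a ring of $k$ negative bubbles placed along a closed geodesic of the boundary bubble.

## 1. Introduction

Let $(M,g)$ be a connected compact smooth Riemannian manifold of dimension $n$ with nonempty boundary. We study the problem

$$
\begin{cases}
-\Delta_g u+c_nR_gu=a_n|u|^{\frac4{n-2}}u&\text{in }M,\\
\partial_\nu u+d_nh_gu=b|u|^{\frac2{n-2}}u&\text{on }\partial M.
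\end{cases}\tag{1.1}
$$

Here $R_g$ is the scalar curvature, $h_g$ is the mean curvature, $\nu$ is the outward normal, $a_n=n(n-2)$, $c_n=\frac{n-2}{4(n-1)}$, $d_n=\frac{n-2}2$ and $b\in\mathbb R$. With $p=\frac{2n}{n-2}$ and $q=\frac{2(n-1)}{n-2}$, the solutions are the critical points of

$$
J(u)=\frac12\mathscr Q_g(u)-\frac{a_n}p\int_M|u|^p-\frac bq\int_{\partial M}|u|^q,\qquad
\mathscr Q_g(u)=\int_M(|\nabla u|^2+c_nR_gu^2)+d_n\int_{\partial M}h_gu^2 .
$$

We assume that $M$ is *positive*, that is, $\mathscr Q_g$ is positive definite. We write $\mu_1(M)$ for the infimum of $J$ on the Nehari manifold $\{u\ne0:J'(u)u=0\}$. The corresponding numbers for the round sphere and for the model spherical cap are $\mu_1(\mathbb S)$ and $\mu_1(B)$.

Positive solutions of (1.1) give conformal metrics of constant scalar and mean curvature. They were obtained by Escobar [13, 14], by Han and Li [15, 16], and by Chen, Ruan and Sun [4].

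Less is known about sign-changing solutions. The round sphere has infinitely many, by the work of Ding [12] and of del Pino, Musso, Pacard and Pistoia [11]. On closed manifolds of dimension at least $11$ that are not locally conformally flat, Ammann and Humbert [1] found one of least energy.

For (1.1), Clapp, Pellacci and Pistoia proved that a least energy sign-changing solution exists when $n\ge7$ and $\partial M$ has a nonumbilic point. They treated $b\ge0$ in [8] and $b<0$ in [10]. On spherical caps of dimension $n=5$ or $n\ge7$ they used symmetries to obtain infinitely many solutions for $b\ge0$, and any prescribed finite number for negative $b$ close enough to $0$ [9].

On a general manifold these results give a single pair $\pm u$ of sign-changing solutions. At higher energies, Palais–Smale sequences may develop sign-changing bubbles, and these have not been classified. We prove the following result under the hypotheses of [10].

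**Theorem 1.1.** *Assume that $b<0$, $n\ge7$ and $\partial M$ has a nonumbilic point. For every sufficiently large integer $k$, problem (1.1) has a sign-changing solution $u_k$, positive on $\partial M$, such that*

$$
J(u_k)=\mu_1(M)+\mu_1(B)+k\,\mu_1(\mathbb S)+o(1).
$$

*In particular, (1.1) has infinitely many sign-changing solutions.*

The idea of the proof is as follows. A bubble concentrating at scale $\lambda$ at a boundary point is a copy of the cap $B$. Its energy is lowered by a quantity quadratic in the deviation of $g$ from conformal flatness. For $b<0$ the cap is larger than a hemisphere, so it contains great circles. Placing $k$ negative bubbles along one of them adds a term which is *linear* in that deviation and has the small coefficient $k^{3-n}$. The two terms balance at a small scale.

We find the balanced configuration by maximizing over the concentration point, the scale and the circle. This requires two barriers. Near umbilic points, where the quadratic term may vanish to any order, the scale is controlled by the interaction with a ground state of $M$. The circle is kept away from $\partial B$ by the interaction of the ring with its own reflection.

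The argument does not cover $b\ge0$, because then the interior of the cap contains no closed geodesic.

Several ingredients come from earlier work.

- The ring is the solution of [11]. Musso and Wei [18] proved its nondegeneracy by Fourier analysis, and inequality (3.10) below is their condition. We need a quantitative version and prove it here.
- The use of the number of bubbles as a parameter goes back to Wei and Yan [22]. Sun, Wei and Yang [21] used the solutions of [11] as building blocks for the Brezis–Nirenberg problem.
- The linear coupling of a sign-changing bubble with curvature appears in work of Premoselli and Robert [19].
- Gluing a bubble to a degenerate solution by means of analyticity is due to Robert and Vétois [20].
- Our treatment of the second variation follows Brendle [2], Brendle and Chen [3], and Chen and Sun [5]. For $b<0$ it contains a boundary term of the wrong sign (see [4]), which we control in Appendix A.

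Section 2 describes the variational setting, and Section 3 studies the ring. Section 4 analyzes the limit energy. The finite-dimensional reduction is carried out in Section 5, and Theorem 1.1 is proved in Section 6. Two lemmas are proved in the appendices.

## 2. The variational setting

From now on the hypotheses of Theorem 1.1 are in force. Set

$$
\beta=\tfrac{n-2}2\ge\tfrac52,\qquad f(t)=a_n|t|^{p-2}t,\qquad L_g=-\Delta_g+c_nR_g,\qquad \|u\|^2=\mathscr Q_g(u).
$$

If $\tilde g=\varphi^{2/\beta}g$, the map $u\mapsto u/\varphi$ preserves $\mathscr Q$ and $J$. Functions are always transported between conformal metrics by this rule. Since $p-2=2/\beta<1$ and $q-2=1/\beta<1$, the map $J''$ is globally Hölder continuous.

We use two consequences of the contraction principle. Let $X$ be a closed subspace of a Hilbert space and let $I$ be a functional with Hölder continuous second derivative. Suppose that $I''(W)$ is bounded and is invertible on $X$, with all constants uniform.

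**(P1)** If $W'=W+o(1)$ and $\eta:=\operatorname{dist}(W',X)+\|I'(W')|_X\|=o(1)$, then $I|_X$ has a unique critical point $u$ in a ball of fixed radius about $W$, and $\|u-W'\|\le C\eta$. If also $\|I'(W')\|\le\eta$, then $I(u)=I(W')+O(\eta^2)$.

**(P2)** If $I$ is a quadratic polynomial, its critical value on $X$ is $I(W')+O(\eta^2)$ for any $W'$, where $\eta=\operatorname{dist}(W',X)+\|I'(W')\|$.

### The ground states

Han and Li [16] proved that $\mu_1(M)<\mu_1(B)$ when $n\ge5$ and $\partial M$ has a nonumbilic point. Nonnegative Palais–Smale sequences below the level $\mu_1(B)$ are relatively compact; see [15] and [4, Section 2]. Hence the set $\mathcal K$ of positive solutions with energy $\mu_1(M)$ is nonempty and compact in $H^1(M)$. By elliptic regularity [7] it is compact in $C^{2,1/2}(M)$.

**Lemma 2.1.** *There are functions $\eta_1,\dots,\eta_N\in C_c^\infty(\operatorname{int}M)$ and a compact finite-dimensional manifold $\mathcal Z$ of positive functions, with possibly empty boundary, with the following properties. Put $\mathcal Y=\{\varphi:\int\eta_i\varphi=0\ \forall i\}$ and $\Sigma_z=\mathbb Rz+\mathcal Y$.*

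(a) *For $z\in\mathcal Z$, the form $J'(z)$ vanishes on $\Sigma_z$, the form $J''(z)$ is invertible on $\Sigma_z$, and $T_z\mathcal Z\oplus\Sigma_z=H^1(M)$.*

(b) *On $\mathcal Z$ we have $J\ge\mu_1(M)$ and $|\nabla_{\mathcal Z}J|\ge c\,(J-\mu_1(M))^\theta$ for some $c>0$ and $\theta\in(0,1)$.*

(c) *On $\partial\mathcal Z$, the function $J$ equals a constant larger than $\mu_1(M)$, and $\nabla_{\mathcal Z}J$ points outward.*

*Proof.* Take the $\eta_i$ from a sequence that is dense in $L^2$. Unit vectors orthogonal to more and more of the $\eta_i$ tend weakly to zero. So, for large $N$, we have $J''(z)\ge\frac12\mathscr Q_g$ on $\mathcal Y$ for all $z\in\mathcal K$. Moreover,

$$
J''(z)[z,z]=(2-q)\mathscr Q_g(z)-(p-q)a_n\int z^p<0 .
$$

Thus $J''(z)$ is invertible on $\Sigma_z$.

Consider the functions $z$ near $\mathcal K$ for which $J'(z)=0$ on $\Sigma_z$. By the analytic implicit function theorem in $C^{2,1/2}(M)$, they form an analytic manifold, locally parametrized by the direction of the vector $(\int\eta_iz)_i$. This manifold lies in the Nehari manifold. Hence $J\ge\mu_1(M)$ on it, with equality exactly on $\mathcal K$. Łojasiewicz's inequality [17] gives (b) near $\mathcal K$. Take for $\mathcal Z$ a sublevel set $\{J\le\mu_1(M)+\sigma\}$ with $\sigma>0$ small. ∎

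### The cap

Let $(\mathbb S,g_0)$ be the round sphere of radius $\frac12$, on which $L_{g_0}1=f(1)$. Let

$$
U(x)=\Big(1+|x'|^2+\big(x_n+\tfrac b{n-2}\big)^2\Big)^{-\beta}.
$$

Then $(\mathbb R^n_+,U^{2/\beta}dx^2)$ is isometric to $B\smallsetminus\{P\}$, where $B\subset\mathbb S$ is a cap and $P\in\partial B$. Since $b<0$, the cap is larger than a hemisphere. The constant $1$ solves (1.1) on $B$. With $\rho=\operatorname{dist}(\cdot,P)$ we have Hardy's inequality

$$
\int_B\rho^{-2}\varphi^2+\int_{\partial B}\rho^{-1}\varphi^2\le C\|\varphi\|^2.\tag{2.1}
$$

The form $Q=J_B''(1)$ is associated with the operators $\mathcal L_0=-\Delta-4n$ and $\mathcal B_0=\partial_\nu-b/\beta$. Separation of variables gives the following well-known facts. The kernel of $Q$ is spanned by the $n$ linear functions $\mathsf x_1,\dots,\mathsf x_n$ that vanish on the axis of $B$, and

$$
Q(1,1)<0,\qquad Q\ge0\ \text{ on }\{\varphi:Q(1,\varphi)=0\}.\tag{2.2}
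$$

For a metric $\hat g$ on $B$ put $\mathcal I(\hat g)=J_{\hat g}(1)$. This functional is invariant under diffeomorphisms of $B$, and $\mathcal I'(g_0)=0$ (see Appendix A). For a symmetric tensor $E$, let $R'(E)$ and $h'(E)$ be the linearized curvatures, and set

$$
\langle\mathfrak r_E,\varphi\rangle=c_n\int_BR'(E)\varphi+d_n\int_{\partial B}h'(E)\varphi=\mathcal I''\big(E,\tfrac2\beta\varphi g_0\big).
$$

Each $\mathsf x_ig_0$ is the Lie derivative of $g_0$ along a field tangent to $\partial B$. Hence $\mathfrak r_E$ annihilates $\ker Q$, and we may define $w_E$, modulo $\ker Q$, and $\mathfrak q(E)$ by

$$
Q(w_E,\cdot)=-\mathfrak r_E,\qquad \mathfrak q(E)=-\tfrac12\mathcal I''(E,E)+\tfrac12Q(w_E,w_E).\tag{2.3}
$$

The number $\mathfrak q(E)$ does not change if we add to $E$ a multiple $\varphi g_0$ of the metric, or a Lie derivative $\mathscr L_Yg_0$ with $Y$ tangent to $\partial B$.

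Let $m=\lfloor\beta/2\rfloor$, so that $\beta/2<m+1<\beta$. Consider the trace-free symmetric matrices on $\mathbb R^n_+$ whose entries are polynomials of degree at most $m$ vanishing at $0$. Among them are the trace-free parts of $\mathscr L_Ydx^2$, with $Y$ polynomial and tangent to $\partial\mathbb R^n_+$. We call these *trivial*.

If $A\ne0$ is a trace-free symmetric matrix on $\mathbb R^{n-1}$, then $x_nA$ is not trivial, because it changes the trace-free second fundamental form. Fix a graded complement $\mathcal H$ of the trivial matrices that contains all the $x_nA$, and a norm on $\mathcal H$.

We regard $H\in\mathcal H$ as a field of endomorphisms on $B\smallsetminus\{P\}$. It satisfies $|\nabla^iH|\le C|H|\rho^{-m-i}$. By (2.1) and $m<\beta$, the definitions (2.3) extend to such tensors by cutting off near $P$.

**Lemma 2.2.** *The form $\mathfrak q$ is positive definite on $\mathcal H$.*

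The proof is given in Appendix A. Let $\mathcal F$ be the orthonormal frame bundle of $\partial M$, and let $x_e$ be the base point of $e\in\mathcal F$.

**Lemma 2.3.** *There are boundary charts $\Psi_e$, defined on a fixed half-ball $\{|x|<2r_0\}$ and smooth in $e$, such that*

$$
\Psi_e(0)=x_e,\qquad\Psi_e^*g=\varphi_e^{2/\beta}\exp(E_e),\qquad\varphi_e(0)=1,\qquad\operatorname{tr}E_e=0,
$$

*and the Taylor polynomial $H_e$ of order $m$ of $E_e$ belongs to $\mathcal H$. The linear part of $H_e$ is $x_nA_e$, where $A_e\ne0$ if $x_e$ is nonumbilic.*

*Proof.* Start from Fermi coordinates. For $i=1,\dots,m$, compose with the time-one flow of a homogeneous tangent field of degree $i+1$. This does not change the terms of degree less than $i$, and it adds an arbitrary trivial matrix to the term of degree $i$. In Fermi coordinates the linear term is, up to a trivial matrix, a nonzero multiple of $x_n$ times the trace-free second fundamental form. ∎

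We take $r_0$ so small that the $E_e$ are small and the charts do not meet the supports of the $\eta_i$.

## 3. The ring of bubbles

In this section we work on $\mathbb S$, and $L=L_{g_0}$. Fix a great circle $\gamma_0$ and $k$ equally spaced points $\xi_j\in\gamma_0$, $j\in\mathbb Z_k$. This configuration has the symmetry group $\mathcal G_k=D_k\times O(n-1)$. Set

$$
d=\frac\pi k,\qquad\varepsilon=d^{\,n-3}=d^{\,2\beta-1},\qquad r=\min_j\operatorname{dist}(\cdot,\xi_j),\qquad C_j=\{\operatorname{dist}(\cdot,\xi_j)<d/2\}.
$$

We call the $C_j$ *cells*, and write $\|\varphi\|_A^2=\int_A(|\nabla\varphi|^2+d^{-2}\varphi^2)$. Hardy's inequality for the distance to $\gamma_0$ gives

$$
\|\varphi/r\|_{L^2}^2+\sum_j\|\varphi\|_{C_j}^2\le C\|\varphi\|^2,\qquad\|F\|_{H^{-1}}\le C\|rF\|_{L^2}.\tag{3.1}
$$

At each $\xi_j$ we use stereographic coordinates $y$, related to one another by rotation along $\gamma_0$. In them $g_0=(1+|y|^2)^{-2}dy^2$, and $\gamma_0$ is the $y_1$-axis. Let

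$$
\omega=(n-2)|S^{n-1}|,\qquad\tau_*=\Big(2\sum_{j\ge1}j^{2-n}\Big)^{-1}.
$$

For $\tau\in[\tau_*/2,2\tau_*]$ put $\delta=\tau^{1/\beta}d^2$ and

$$
U_j=\Big(\frac{\delta(1+|y|^2)}{\delta^2+|y|^2}\Big)^\beta,\qquad W=1-\sum_jU_j,\qquad\mathcal V=1+\frac{\delta^2}{(\delta+r)^4}.
$$

Then $LU_j=f(U_j)$, and summation over $j$ gives

$$
|W|^{p-2}\le C\mathcal V,\qquad|W+U_j|\le C\ \text{ in }C_j,\qquad|\nabla^i(W-1)|\le C(d/r)^{n-3}r^{-i}\ \text{ if }r\ge d/10.\tag{3.2}
$$

So $|LW-f(W)|$ is at most $C\mathcal V$ in the cells and at most $C(d/r)^{n-3}$ outside them. Since $n\ge7$,

$$
\|r(LW-f(W))\|_{L^2}^2\le Cd^{\,n+1}\log k\le Cd^{\,2\beta+2}.\tag{3.3}
$$

Let $U_\circ=(1+|y|^2)^{-\beta}$, $Z_0=y\cdot\nabla U_\circ+\beta U_\circ$ and $Z_l=\partial_lU_\circ$. The $Z_l$ span the solutions of $-\Delta\varphi=f'(U_\circ)\varphi$ that are bounded or have finite energy.

Choose $\zeta^0,\dots,\zeta^n\in C_c^\infty(\mathbb R^n)$, with $\zeta^0$ radial and $\zeta^i=y_i\zeta(|y|)$ for $i\ge1$, such that $\int\zeta^iU_\circ=0$ and $\int\zeta^iZ_l=\delta_{il}$. Transport them conformally to the point $\xi_j$ and the scale $\delta$. This gives linear forms $\zeta_j^i$, of norm comparable to $1$, with $\zeta^i_j(U_j)=0$.

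Fix a nonzero $O(2)\times O(n-1)$-invariant cut-off function $\chi_*\ge0$ that vanishes near $\gamma_0$. Let $X_{\mathbb S}$ be the space of those $u$ for which all the $\zeta_j^i(u)$ vanish and $\chi_*u$ is $L^2$-orthogonal to the linear functions.

**Lemma 3.1.** *The form $J''(W)$ is bounded, and it is invertible on $X_{\mathbb S}$, uniformly in $k$.*

This is proved in Appendix B.

### Moving the bubbles

Let $\alpha=(\alpha_j)$, with $\alpha_j=(\alpha_j^0,\alpha_j')\in\mathbb R\times\mathbb R^n$, and let $|\alpha|$ be its Euclidean norm. Fix a cut-off function $\chi_0$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac13,\infty)$. Let $\Pi_\alpha$ be the diffeomorphism given in $C_j$ by

$$
y\mapsto y+\chi_0(|y|/d)\,(\alpha^0_jy+d\,\alpha_j').
$$

Define $S_\alpha u$ by $(\operatorname{Jac}\Pi_\alpha)^{1/p}\,(S_\alpha u)\circ\Pi_\alpha=u$. The operator $S_\alpha$ preserves $\int|u|^p$, and $\Pi_\alpha$ is conformal outside the annuli $A_j=\{d/4\le|y|\le d/3\}$. Therefore

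$$
J(S_\alpha u)=J(u)+\tfrac12\mathcal B_\alpha(u,u),\qquad\mathcal B_\alpha=\sum_j\mathcal B_{j,\alpha_j}.\tag{3.4}
$$

The bilinear form $\mathcal B_{j,\alpha_j}$ is supported in $A_j$. It is bounded with respect to $\|\cdot\|_{A_j}$, together with all its derivatives in $\alpha_j$.

Write $\dot S_\alpha=\frac{d}{ds}S_{s\alpha}|_{s=0}$. If $\|u+U_j\|_{C_j}\le Cd^\beta$, the choice of the $\zeta^i$ gives

$$
\big(\zeta_j^0,\tfrac\delta d\zeta_j^1,\dots,\tfrac\delta d\zeta_j^n\big)(\dot S_\alpha u)=\alpha_j+O(d^{\,\beta-1}|\alpha_j|).\tag{3.5}
$$

On the scale $d$, the function $W$ converges to $V^\infty=1-\tau\sum_{j\in\mathbb Z}|y-je_1|^{2-n}$. Let $\mathcal B^\infty_\alpha$ be the Euclidean version of $\mathcal B_\alpha$ with $d=1$. For finitely supported $\alpha$, put $\tau_j=\tau(1+\alpha_j^0)^\beta$ and $y^{(j)}=je_1+\alpha'_j$. We claim that

$$
\operatorname*{crit}_{\varphi}\Big\{\tfrac12\mathcal B^\infty_\alpha(V^\infty+\varphi,V^\infty+\varphi)+\tfrac12\int|\nabla\varphi|^2\Big\}=\mathcal W(\alpha)-\mathcal W(0),\tag{3.6}
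$$

where

$$
\mathcal W=\omega\sum_j\tau_j-\frac\omega2\sum_{i\ne j}\tau_i\tau_j|y^{(i)}-y^{(j)}|^{2-n}
$$

and the difference is taken term by term.

To see this, spread each point charge of $V^\infty$ radially over a ball of radius $\frac18$. This does not change the left side. Let $\varsigma=-\Delta V^\infty$ be the resulting density. Up to a constant, the left side is the critical value of $\frac12\int|\nabla S_\alpha u|^2-\int\varsigma u$. Taking $S_\alpha u$ as the unknown, we obtain the electrostatic energy of radial charges $-\omega\tau_j$, centered at $y^{(j)}$, in the background $1$. Their self-energies are invariant under similarities, and (3.6) follows.

For a great circle $\gamma$, let $\Gamma=\Gamma_\gamma$ be the solution of

$$
\mathcal L_0\Gamma=-c_*\delta_\gamma\quad\text{on }\mathbb S,\qquad c_*=\omega\tau_*,
$$

that is orthogonal to the linear functions. Here $\delta_\gamma$ is the length measure on $\gamma$.

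**Proposition 3.2.** *For large $k$ there are $\tau=\tau_*+o(1)$ and a $\mathcal G_k$-invariant solution $V=W+\phi\in X_{\mathbb S}$ of $LV=f(V)$ such that*

(a) *$\|\phi\|\le Cd^{\,\beta+1}$, $\|\phi\|_\infty\le C$ and $J(V)=(k+1)\mu_1(\mathbb S)+o(1)$;*

(b) *$\psi:=V-1$ satisfies $\psi/\varepsilon\to\Gamma_{\gamma_0}$ in $L^1(\mathbb S)$ and in $C^\infty_{loc}(\mathbb S\smallsetminus\gamma_0)$.*

*Proof.* We have $\zeta_j^i(W)=O(d^{2\beta})$. By (3.3) and (P1), $J|_{X_{\mathbb S}}$ has a unique critical point $V=W+\phi$ near $W$, and $\|\phi\|\le Cd^{\beta+1}$. It is continuous in $\tau$ and $\mathcal G_k$-invariant, so $J'(V)=c\sum_j\zeta_j^0$.

By (3.4) and (3.5), $c$ vanishes exactly when $\partial_{\alpha_0^0}\mathcal B(V,V)$ does. Since $\|\phi\|=o(d^\beta)$, the function $V(d\,\cdot)$ converges to $V^\infty$ in $H^1$ of each rescaled annulus. So (3.6) gives

$$
\tfrac12d^{-2\beta}\,\partial_{\alpha_0^0}\mathcal B(V,V)\to\omega\beta\tau(1-\tau/\tau_*).
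$$

The intermediate value theorem provides $\tau=\tau_*+o(1)$ with $c=0$. The energy follows from $J(V)=\frac{a_n}n\int|V|^p$ and (3.2).

Suppose that $K:=\|\phi\|_\infty\to\infty$ along a subsequence. We have

$$
|\phi|\le CL^{-1}\big(\mathcal V+\mathcal V|\phi|+|\phi|^{p-1}\big).
$$

Splitting the Green kernel at a suitable radius and using Hölder's inequality gives $L^{-1}|\phi|^{p-1}\le C\|\phi\|^{2/\beta}K$ and $L^{-1}|\phi|=o(K)$. Moreover, $L^{-1}\mathcal V\le C$ and

$$
L^{-1}\big((\mathcal V-1)1_{r\ge A\delta}\big)\le C(A^{-2}+d^2).
$$

Hence $\sup_{r\le A\delta}|\phi|\ge cK$ for some fixed $A$. Also $\delta^\beta\phi(\delta y)\to0$ locally uniformly, by $\|\phi\|\to0$ and local regularity. So $\phi(\delta y)/K$ converges to a nonzero bounded solution of $-\Delta\varphi=f'(U_\circ)\varphi$ annihilated by all the $\zeta^i$. This is impossible, and (a) follows.

For (b), note that $\mathcal L_0\psi=f(V)-f(1)-f'(1)\psi$. This function differs from $-\sum f(U_j)$ by $O(\mathcal V+U_j)$ in $C_j$, and by $O(\psi^2+\sum f(U_j))$ outside the cells. The difference has $L^1$-norm $O(\varepsilon d^2)$. Since $\int f(U_j)=(\omega+o(1))\tau d^{2\beta}$, the measures $\mathcal L_0\psi/\varepsilon$ are bounded and converge to $-c_*\delta_{\gamma_0}$. By symmetry $\psi$ is orthogonal to the linear functions, so $\psi/\varepsilon\to\Gamma_{\gamma_0}$ in $L^1$. Elliptic regularity gives the local smooth convergence. ∎

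### The stiffness of the ring

Let $\mathfrak f_\alpha=\frac{d}{ds}\mathcal B_{s\alpha}(V,\cdot)|_{s=0}$ and $\psi_\alpha=L^{-1}\mathfrak f_\alpha$. On the annuli $|\nabla^iV|\le Cd^{-i}$ for $i\le2$. Thus $\mathfrak f_\alpha$ is a function supported in the annuli, bounded by $Cd^{-2}|\alpha_j|$ on $A_j$. Consequently,

$$
\|\psi_\alpha\|\le Cd^\beta|\alpha|,\qquad|\psi_\alpha|\le C\sum_j|\alpha_j|\Big(\frac d{d+\operatorname{dist}(\cdot,\xi_j)}\Big)^{n-2}.\tag{3.7}
$$

Define a symmetric matrix $\mathbf M$ by

$$
\mathbf M\alpha\cdot\alpha=\tfrac12\tfrac{d^2}{ds^2}\mathcal B_{s\alpha}(V,V)\big|_{s=0}-\langle\mathfrak f_\alpha,\psi_\alpha\rangle-\int f'(V)\psi_\alpha^2.\tag{3.8}
$$

Let $\chi$ be a fixed cut-off function equal to $1$ near $\gamma_0$. We use (3.1), (3.7), the bound $f'(V)\le C\mathcal V$ and Schur's test. They give $\|rf'(V)\psi_\alpha\|^2_{L^2}\le Cd^{\,n+2}(\log k)|\alpha|^2$, and

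$$
\|J''(V)\psi_\alpha-\mathfrak f_\alpha\|+\|(1-\chi)\psi_\alpha\|+\operatorname{dist}(\psi_\alpha,X_{\mathbb S})\le Cd^{\,\beta+3/2}|\alpha|.\tag{3.9}
$$

The square of the right side is $o(d^n)|\alpha|^2$.

We call $\alpha$ a *dilation* if all the $\alpha_j'$ vanish. For a Killing field $Y$ of $\mathbb S$, put $\alpha^Y_j=(0,Y(\xi_j)/d)$. These vectors span the constant mode in the direction $e_1$, together with the Fourier modes $\pm1$ in the directions $e_2,\dots,e_n$. Let $\mathcal A$ be the orthogonal complement of their span.

**Proposition 3.3.** *The matrix $\mathbf M$ preserves $\mathcal A$, and $|\mathbf M^{-1}\alpha|\le Cd^{-n}|\alpha|$ for $\alpha\in\mathcal A$. If $\alpha$ is a dilation, then $|\mathbf M^{-1}\alpha|\le Cd^{\,1-n}|\alpha|$.*

*Proof.* We first show that $\mathbf M\alpha^Y\cdot\alpha^Y=o(d^n)|\alpha^Y|^2$. It is enough to take for $Y$ one of the standard generators of the rotations that move $\gamma_0$ or turn it along itself.

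By (3.5) there is a unique $\alpha$ such that $\varphi=-YV-\dot S_\alpha V$ is annihilated by all the $\zeta_j^i$. By symmetry, $\alpha$ is a multiple $(1+o(1))\alpha^Y$. Proposition 3.2(b) gives $\operatorname{dist}(\varphi,X_{\mathbb S})=O(\varepsilon)$.

Since $V$ is a critical point of $J$, the Hessian of $(\alpha,u)\mapsto J(S_\alpha u)$ at $(0,V)$ is $J''(V)$ evaluated on $\dot S_\alpha V+\varphi$. As $J''(V)YV=0$, our pair $(\alpha,\varphi)$ lies in its kernel. Fix $\alpha$ and apply (P2) to this Hessian twice, at $\varphi$ and at $-\psi_\alpha$. By (3.9), we get $\mathbf M\alpha\cdot\alpha=O(\varepsilon^2)+o(d^n)|\alpha|^2$. This proves the claim, because $|\alpha|\ge ck^{3/2}$.

The matrix $\mathbf M$ is block circulant, with blocks $\mathbf M_j$, $|j|\le k/2$. By symmetry, the directions $e_2,\dots,e_n$ decouple and carry the same scalar entries. The entries that couple the dilation with $e_1$ are odd in $j$, and the other entries are even.

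By (3.6), $d^{-2\beta}\mathbf M_j$ converges, for each $j$, to the corresponding block $\mathbf W_j$ of the Hessian of $\mathcal W$ at $\tau=\tau_*$. By (3.7),

$$
|\mathbf M_j|\le Cd^{2\beta}\big(|j|^{2-n}+d^2|j|^{4-n}\big)\qquad(j\ne0).
$$

Hence $\sum_{j\ne0}j^2|d^{-2\beta}\mathbf M_j-\mathbf W_j|\to0$. The dilation entry of $\mathbf W_0$ vanishes because $\tau=\tau_*$. The other two diagonal entries of $\mathbf M_0$ are determined, up to $o(d^n)$, by the first step.

Set $G(\vartheta)=\sum_{j\ge1}(1-\cos j\vartheta)j^{-n}$. We evaluate the symbol of $(2\omega\tau_*^2d^{2\beta})^{-1}\mathbf M$ at $\vartheta\in2d\,\mathbb Z\cap(-\pi,\pi]$. In each of the directions $e_2,\dots,e_n$ it is

$$
(n-2)\big(G(\vartheta)-G(2d)\big)+o(\vartheta^2+d^2).
$$

On the dilation and $e_1$ it is the Hermitian matrix

$$
\begin{pmatrix}-\beta^2G''+o(1)&i\beta(n-2)G'+o(|\vartheta|)\\-i\beta(n-2)G'+o(|\vartheta|)&-(n-1)(n-2)G+o(\vartheta^2+d^2)\end{pmatrix}.
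$$

Let $\eta=\sum_{j\ge2}j^{2-n}<\frac1{25}$. Since $1-\cos j\vartheta\le j^2(1-\cos\vartheta)$ and $|\sin j\vartheta|\le j|\sin\vartheta|$, we can write

$$
G=(1+\eta_0)(1-\cos\vartheta),\qquad G'=(1+\eta_1)\sin\vartheta,\qquad G''=\cos\vartheta+\eta_2,
$$

with $0\le\eta_0\le\eta$ and $|\eta_1|,|\eta_2|\le\eta$. In particular, the scalar symbol has modulus at least $c(\vartheta^2+d^2)$ unless $\vartheta=\pm2d$. Moreover,

$$
(n-1)GG''-(n-2)G'^2\le-c\,\vartheta^2.\tag{3.10}
$$

This is clear if $\cos\vartheta\le-\frac12$. Otherwise, use $\cos\vartheta+\eta\le\frac12(1+\eta)(1+\cos\vartheta)$. The left side of (3.10) is then at most

$$
\sin^2\vartheta\,\Big[\tfrac{n-1}2(1+\eta)^2-(n-2)(1-\eta)^2\Big],
$$

and the bracket is negative for $n\ge7$.

So for $\vartheta\ne0$ the determinant of the $2\times2$ symbol has modulus at least $c\vartheta^2$. The entries of its inverse are $O(1)$, $O(|\vartheta|^{-1})$ and $O(\vartheta^{-2})$. For $\vartheta=0$ the symbol is diagonal, and its dilation entry stays away from zero. Since $2\beta+2=n$, the proposition follows. ∎

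## 4. The limit energy

Let $\gamma$ be a great circle in the interior of $B$, and let $\Gamma=\Gamma_\gamma$. Put $\langle\mathfrak r_\gamma,\varphi\rangle=\int_{\partial B}\varphi\,\mathcal B_0\Gamma$. Green's formula reads

$$
\langle\mathfrak r_\gamma,\varphi\rangle-c_*\int_\gamma\varphi=\int_B\Gamma\mathcal L_0\varphi+\int_{\partial B}\Gamma\mathcal B_0\varphi.\tag{4.1}
$$

Linear functions have mean zero on $\gamma$, so $\mathfrak r_\gamma$ annihilates $\ker Q$. Let $w_\gamma$ solve $Q(w_\gamma,\cdot)=-\mathfrak r_\gamma$. Define

$$
Q_{out}(\Gamma)=\int_{\mathbb S\smallsetminus B}(|\nabla\Gamma|^2-4n\Gamma^2)+\frac b\beta\int_{\partial B}\Gamma^2,
$$

$$
\Phi(\gamma)=-\tfrac12Q_{out}(\Gamma)-\tfrac12Q(w_\gamma,w_\gamma),\qquad\ell_\gamma(E)=c_*\int_\gamma\Big(w_E+\frac\beta2E(\dot\gamma,\dot\gamma)\Big).
$$

The function $\Phi$ is continuous, and it is invariant under the isometry group $O(n)$ of $B$. Like $\mathfrak q$, the form $\ell_\gamma$ does not change if we add $\varphi g_0$ or $\mathscr L_Yg_0$ to $E$, with $Y$ tangent to $\partial B$. Here one uses that $\gamma$ is a closed geodesic.

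**Lemma 4.1.** *Let $D=\operatorname{dist}(\gamma,\partial B)$.*

(a) *$\Phi(\gamma)\le C-cD^{7/2-n}$.*

(b) *$|\ell_\gamma(H)|\le CD^{1-\beta}|H|$ for $H\in\mathcal H$.*

(c) *For every $\gamma$ and every trace-free $A\ne0$, there is $O\in O(n)$ with $\ell_{O\gamma}(x_nA)>0$.*

*Proof.* (a) The integrals of $|\Gamma|$ over $\mathbb S$ and over $\partial B$ are bounded independently of $\gamma$. By (4.1), so is $Q(w_\gamma,1)$. Then (2.2) gives $Q(w_\gamma,w_\gamma)\ge-C$. By interpolation,

$$
Q_{out}(\Gamma)\ge\frac12\int_{\mathbb S\smallsetminus B}|\nabla\Gamma|^2-C.
$$

Near $\gamma$ we have $|\nabla\Gamma|\ge c\operatorname{dist}(\cdot,\gamma)^{2-n}$. An arc of $\gamma$ of length $\sqrt D$ stays within distance $CD$ of $\partial B$. So, for small $D$, the points of $\mathbb S\smallsetminus B$ within distance $CD$ of $\gamma$ have volume at least $cD^{\,n-1/2}$. This proves (a).

(b) We may take $\|w_H\|\le C|H|$. Elliptic estimates on balls of radius $\rho/2$ give $|w_H|+|H(\dot\gamma,\dot\gamma)|\le C|H|\rho^{-\beta}$, where $|H|$ is the norm in $\mathcal H$. Finally, $\int_\gamma\rho^{-\beta}\le CD^{1-\beta}$.

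(c) Let $\hat\Gamma=\Gamma+w_\gamma$, so that $\mathcal L_0\hat\Gamma=-c_*\delta_\gamma$ and $\mathcal B_0\hat\Gamma=0$. Green's formula gives $c_*\int_\gamma w_E=\langle\mathfrak r_E,\hat\Gamma\rangle$.

If $E=\mathscr L_Yg_0$ for an arbitrary field $Y$, then $R'(E)=0$ and $h'(E)=-\frac1{n-1}\mathcal DY_\nu$. Here $\mathcal D=\Delta_{\partial B}+\lambda_1$, and $\lambda_1$ is the first nonzero eigenvalue of $\partial B$. Hence

$$
\ell_\gamma(\mathscr L_Yg_0)=-\frac{d_n}{n-1}\int_{\partial B}Y_\nu\,\mathcal D\hat\Gamma .
$$

Now $x_nA=\mathscr L_Ydx^2$ for $Y=(\frac12x_nAx',-\frac14A(x',x'))$. On the cap, $|\nabla^iY|\le C\rho^{-i}$. So the formula applies to this field, by cutting off near $P$.

Use polar coordinates $(t,\sigma)\in[-1,1]\times S^{n-2}$ on $\partial B$, where $t$ is the cosine of the angle from $P$. Then $Y_\nu=\frac18(1+t)A(\sigma,\sigma)$.

For $l\ge2$, the function $(1-t^2)A(\sigma,\sigma)\pi_l(t)$ is a spherical harmonic of degree $l$, where $\pi_l$ is the orthogonal polynomial of degree $l-2$ for the weight $\varpi=(1-t^2)^{(n+1)/2}$. Its inner product with $Y_\nu$ is a nonzero multiple of

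$$
\int_{-1}^1\frac{\pi_l(t)}{1-t}\,\varpi\,dt=\frac1{\pi_l(1)}\int_{-1}^1\frac{\pi_l(t)^2}{1-t}\,\varpi\,dt\ne0 .
$$

The equality holds because $(\pi_l(1)-\pi_l(t))/(1-t)$ is a polynomial of lower degree.

Since $Y_\nu$ has mean zero, so does the function $O\mapsto\ell_{O\gamma}(x_nA)$. If (c) fails, this function vanishes identically. The spaces of spherical harmonics are irreducible and pairwise inequivalent, so $\hat\Gamma|_{\partial B}$ contains only harmonics of degrees $0$ and $1$.

By the boundary condition and uniqueness in the Cauchy problem, $\hat\Gamma$ then agrees near $\partial B$ with a sum of separated solutions of degrees $0$ and $1$. These are analytic away from the center of $B$. By analytic continuation $\hat\Gamma$ is bounded near $\gamma$, which is false. ∎

## 5. The reduction

Fix a small $D>0$ and a large $\Lambda$, to be chosen in Section 6. Let $\Omega$ be the compact set of triples $(e,\lambda,O)\in\mathcal F\times(0,1)\times O(n+1)$ such that $\gamma=O\gamma_0\subset B$ and

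$$
\operatorname{dist}(\gamma,\partial B)\ge D,\qquad\lambda\ge\varepsilon^2,\qquad|H|^2+\varepsilon^{-2}\lambda^\beta\le\Lambda^2,\quad\text{where }H:=\varepsilon^{-1}H_e(\lambda\,\cdot).\tag{5.1}
$$

The estimates below hold as $k\to\infty$, uniformly on a neighborhood of $\mathcal Z\times\Omega$. We rotate all the objects of Section 3 by $O$ and keep their names. Let $\mathcal T$ be the tube of radius $D/2$ about $\gamma$. Let $\chi$ be a cut-off function supported in $\mathcal T$ and equal to $1$ on the tube of radius $D/4$.

The map $x\mapsto\Psi_e(\lambda x)$ identifies a part of $B$ with a part of $M$. Under it, $g$ is conformal to $g_0\exp E$, where $E=E_e(\lambda\,\cdot)$. We cut $E$ off in the region $r_0<\lambda|x|<2r_0$, so that it is smooth on $B$. Since $\lambda^{m+1}=o(\varepsilon)$,

$$
|\nabla^iE|\le C\min\{1,\varepsilon\rho^{-m-1}\}\rho^{-i},\qquad E/\varepsilon-H\to0\ \text{ in }C^\infty_{loc}(B\smallsetminus\{P\}).\tag{5.2}
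$$

We next change coordinates in the tube of radius $D/4$, in two steps.

First, we apply a diffeomorphism that fixes $\gamma$ pointwise, is $O(\varepsilon)$-close to the identity in every $C^i$, and whose differential along $\gamma$ is conformal from $g_0$ to $g_0\exp E$. It is obtained by adjusting the normal derivatives along $\gamma$. After this change the new tensor $E$ vanishes on $\gamma$.

Second, at each $\xi_j$ we apply the quadratic change of coordinates that removes the first derivatives of the metric, cut off between the radii $d/8$ and $d/4$.

The composite map is $O(\varepsilon)$-close to the identity in $C^2$. It depends smoothly on the parameters, and its derivative with respect to $O$ is $O(\varepsilon)$ in $C^1$. In the new coordinates, $g$ is conformal to $\hat g=g_0\exp\tilde E$, with $\operatorname{tr}\tilde E=0$. For $i\le4$,

$$
|\nabla^i\tilde E|\le C\varepsilon r^{1-i}\ \text{ in }\mathcal T,\qquad|\nabla^i\tilde E|\le C\varepsilon r^{\max\{2-i,0\}}\ \text{ if }r\le d/10.\tag{5.3}
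$$

Outside the cells, (5.2) holds for $\tilde E$, with $H$ replaced by a tensor $\tilde H$. This tensor vanishes on $\gamma$ and differs from $H$ by the trace-free part of a Lie derivative supported in $\mathcal T$. So $\mathfrak q(\tilde H)=\mathfrak q(H)$ and $\ell_\gamma(\tilde H)=\ell_\gamma(H)$.

We read functions on $M$ in these coordinates, with respect to $\hat g$. For instance, $z\in\mathcal Z$ is $O(\lambda^\beta)$ on $\mathcal T$. Conversely, given $\varphi$ on $B$, let $\iota\varphi$ be the function on $M$ obtained by transporting $\varphi$ and multiplying by a fixed cut-off function supported in $\Psi_e(\{|x|<r_0\})$. Note that $\iota\varphi\in\mathcal Y$.

Fix linear forms $\zeta_B^1,\dots,\zeta_B^n$, given by smooth densities on $\partial B$ that vanish near $P$, such that $\zeta^i_B(1)=0$ and $\zeta_B^i(\mathsf x_l)=\delta_{il}$. Set

$$
X'=\{u\in\Sigma_z:\zeta_B^i(u)=0\ \forall i\},\qquad X=\{u\in X':\zeta_j^i(u)=0\ \forall i,j\},
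$$

$$
W_0=z+\iota V,\qquad v_0=1+(1-\chi)\psi .
$$

**Lemma 5.1.** *The forms $J''(W_0)$ and $J''(z+\iota v_0)$ are bounded. They are invertible on $X$ and $X'$ respectively, uniformly in all the parameters.*

This is proved in Appendix B. We apply (P1) with $\Sigma_z$ as the ambient space.

We shall also use the following identity. For $u>0$ and for trace-free $E$ supported in the interior, the part of $\mathscr Q_{g_0\exp E}(u)$ that is linear in $E$ equals

$$
-c_n\int u^2\big\langle E,\mathring{\operatorname{Ric}}(u^{2/\beta}g_0)\big\rangle.\tag{5.4}
$$

The integrand is a quadratic differential expression in $u$, and it vanishes wherever $u$ is a bubble.

### The energy

**Proposition 5.2.** *The functional $J|_X$ has a unique critical point $u^0$ near $W_0$. It satisfies $\|u^0-W_0\|\le C\varepsilon$ and*

$$
J(u^0)=J(z)+\mathsf c_k+\varepsilon^2\big[\Phi(\gamma)+\ell_\gamma(H)-\mathfrak q(H)\big]-\tfrac\omega2z(x_e)\lambda^\beta+o(\varepsilon^2),
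$$

*where $\mathsf c_k=J_{\mathbb S}(V)-\mu_1(\mathbb S)+\mu_1(B)$.*

*Proof.* **Step 1: the ground state.** We have $J'(z)\iota V=0$ and

$$
a_n\int_{\mathbb R^n_+}U^{p-1}+b\int_{\partial\mathbb R^n_+}U^{q-1}=\frac\omega2,
$$

which is the flux of $U$ at infinity. Expand the nonlinear terms separately in the regions $\operatorname{dist}(\cdot,x_e)\le\sqrt\lambda$ and $\operatorname{dist}(\cdot,x_e)\ge\sqrt\lambda$. This gives

$$
J(W_0)=J(z)+J(\iota V)-\big(\tfrac\omega2z(x_e)+o(1)\big)\lambda^\beta,\qquad\|J'(W_0)-J'(z)-J'(\iota V)\|=O(\lambda^{n/4}).
$$

The ring does not affect these estimates, because on $\mathcal T$ we have $z=O(\lambda^\beta)$, $\int|f(V)-f(1)|=o(1)$ and $\|r\mathcal V\|_{L^2}\le C$.

Note that $\lambda^{n/4}=o(\varepsilon)$. The cut-off in $\iota$ changes the energy by $O(\lambda^{2\beta})$ and its derivative by $O(\lambda^\beta)$. So it remains to study $J_{\hat g}$ at $V$, on $B$.

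**Step 2: the round metric.** The difference $J_{\mathbb S}-J_B$ is the functional of the complementary cap, with $-b$ in place of $b$. The constant $1$ is a critical point of it. By Proposition 3.2(b),

$$
J_B(V)=\mathsf c_k-\tfrac{\varepsilon^2}2Q_{out}(\Gamma)+o(\varepsilon^2),\qquad J'_B(V)=\varepsilon\mathfrak r_\gamma+o(\varepsilon).
$$

**Step 3: the change of metric.** We use $\mathcal I'(g_0)=0$, the bounds (5.2) and (5.3), and $m+1<\beta$. Dominated convergence, together with (2.1) and (3.1), gives

$$
\mathcal I(\hat g)-\mathcal I(g_0)=\tfrac{\varepsilon^2}2\mathcal I''(\tilde H,\tilde H)+o(\varepsilon^2),\qquad J_{\hat g}'(1)=\varepsilon\mathfrak r_{\tilde H}+o(\varepsilon).
$$

Likewise, by Proposition 3.2(b),

$$
J'_{\hat g}(1)\psi=\varepsilon^2\langle\mathfrak r_{\tilde H},\Gamma\rangle+o(\varepsilon^2).
$$

In the last formula the cells contribute $O(\varepsilon^2d)$.

The remaining terms containing $(1-\chi)\psi$ are $O(\varepsilon^3)$ in the energy and $O(\varepsilon^2)$ in its derivative. Let $\mathfrak D=\mathscr Q_{\hat g}-\mathscr Q_{g_0}$. We claim that

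$$
\|\mathfrak D(\chi\psi,\cdot)\|\le C\varepsilon d^3,\qquad\mathfrak D(\chi\psi,\chi\psi)=o(\varepsilon^2).\tag{5.5}
$$

The square of the first norm is at most

$$
C\int\big(|\tilde E|^2|\nabla(\chi\psi)|^2+r^2|R_{\hat g}-R_{g_0}|^2\chi^2\psi^2\big).
$$

By (5.3), (3.2) and Proposition 3.2(a), this is at most $C\varepsilon^2(k\delta^4+d^{\,n-1}+\|\phi\|^2)\le C\varepsilon^2d^6$.

For the second estimate, write $\psi=\phi-\sum U_j$. There are four kinds of terms.

- We have $\mathfrak D(\chi\phi,\chi\phi)=O(\varepsilon\|\phi\|^2)$.
- By (5.4), $\mathfrak D(\chi U_j,\chi U_j)=O(\varepsilon d^{4\beta}+\varepsilon^2\delta^2)$.
- For $i\ne j$, $\mathfrak D(\chi U_i,\chi U_j)=O(\varepsilon d^{4\beta}\operatorname{dist}(\xi_i,\xi_j)^{3-n})$. The sum of these terms is $O(\varepsilon^2d)$.
- The function $(L_{\hat g}-L_{g_0})\sum\chi U_j$ is $O(\varepsilon d^{\,n-2}r^{1-n})$ in the cells and $O(\varepsilon d^{\,n-3}r^{2-n})$ outside them. Its integral against $\chi\phi$ is $O(\varepsilon^2d)$. Here we use $|\phi|\le C$ in the cells and (3.1) outside them.

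This proves (5.5).

**Step 4: the correction.** We have shown that $J'(W_0)$ equals $\varepsilon(\mathfrak r_\gamma+\mathfrak r_{\tilde H})+o(\varepsilon)$ on $\Sigma_z$. Let $w=w_\gamma+w_{\tilde H}$, normalized by $\zeta_B^i(\Gamma+w)=0$. These functions range in a compact subset of $H^1(B)$. They can be approximated by smooth functions that vanish near $P$ and $\gamma$. It follows that $W_0+\varepsilon\iota w$ satisfies the hypotheses of (P1) with $\eta=o(\varepsilon)$, and that

$$
J(u^0)=J(W_0)-\tfrac{\varepsilon^2}2Q(w,w)+o(\varepsilon^2).
$$

The total coefficient of $\varepsilon^2$ is therefore

$$
\Phi(\gamma)-\mathfrak q(\tilde H)+\langle\mathfrak r_{\tilde H},\Gamma\rangle+\langle\mathfrak r_\gamma,w_{\tilde H}\rangle .
$$

By (4.1), the last two terms add up to $c_*\int_\gamma w_{\tilde H}$. This equals $\ell_\gamma(\tilde H)$, because $\tilde H$ vanishes on $\gamma$. ∎

Near the ring we need a sharper description of $u^0$.

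**Lemma 5.3.** *In $\mathcal T$ we have $u^0=V+v_1+\phi_1$, with $\|v_1\|_{C^1(\mathcal T)}\le C\varepsilon$ and $\|\phi_1\|\le C\varepsilon d^3$.*

*Proof.* The function $\mathfrak s=L_{g_0}v_0-f(v_0)$ is supported in the support of $\nabla\chi$, and it is $O(\varepsilon)$ in every $C^i$. By Lemma 5.1 and (P1), the functional $J-\langle\mathfrak s,\cdot\rangle$ has a critical point $v$ on $X'$ within distance $C\varepsilon$ of $z+\iota v_0$.

Near $\mathcal T$ this function solves $L_{\hat g}v=f(v)+\mathfrak s$. We apply interior estimates in the coordinates preceding the two changes above, and then change coordinates. They show that $v_1=v-v_0$ is $O(\varepsilon)$ in $C^1(\mathcal T)$.

Let $W_1=v+\iota(\chi\psi)$. Since $V=v_0+\chi\psi$ is an exact solution on $\mathbb S$, on $X$ we have

$$
J'(W_1)=\mathfrak D(\chi\psi,\cdot)-\big[f(v+\chi\psi)-f(v)-f(v_0+\chi\psi)+f(v_0)\big].
$$

The bracket is at most $C\varepsilon\min\{|\psi|,|\psi|^{p-2}\}$. As in (3.3), its norm is $O(\varepsilon d^{\,\beta+1})$. Also $\zeta_j^i(W_1)=O(\varepsilon d^{2\beta})$. By (5.5) and (P1), $\|u^0-W_1\|\le C\varepsilon d^3$. ∎

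### The positions of the small bubbles

The metrics $\hat g$ and $g_0$ have the same volume form. Hence, on $M$,

$$
I(\alpha,u):=J(S_\alpha u)=J(u)+\tfrac12\mathcal B_\alpha(u,u)+\tfrac12\sum_j\mathcal D_{j,\alpha_j}(u,u).
$$

The form $\mathcal D_{j,\alpha_j}$ accounts for the difference between the two metrics. It is compactly supported in $C_j$ and has the shape $\int(a^{il}\partial_i\varphi\,\partial_l\varphi'+a^0\varphi\varphi')$. By (5.3),

$$
|a^{il}|+d|\nabla a^{il}|+d^2|a^0|\le C\varepsilon d=Cd^{2\beta},
$$

and the same bound holds for the first two derivatives in $\alpha_j$.

The function $S_\alpha U_j$ is a bubble outside $\Pi_\alpha(A_j)$. By (5.4), the first two derivatives of $\mathcal D_j(U_j,U_j)$ are therefore $O(d^{4\beta})$. If $|\varphi|\le C$ in $C_j$, integration by parts gives $\partial_{\alpha_j}\mathcal D_j(U_j,\varphi)=O(d^{4\beta}\log k)$.

For $|\alpha|\le d^{9/4}$, (P1) gives a unique critical point $u^\alpha$ of $I(\alpha,\cdot)|_X$ near $u^0$, and $\|u^\alpha-u^0\|\le Cd^\beta|\alpha|$. The function $\mathscr F(\alpha)=I(\alpha,u^\alpha)$ is of class $C^2$.

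**Proposition 5.4.** *The restriction of $\mathscr F$ to $\{\alpha\in\mathcal A:|\alpha|\le d^{9/4}\}$ has a unique critical point $\bar\alpha$. It is nondegenerate, $|\bar\alpha|\le Cd^\beta\log k$, and $\mathscr F(\bar\alpha)=J(u^0)+o(\varepsilon^2)$.*

*Proof.* **The Hessian.** For a unit vector $\dot\alpha$,

$$
\mathscr F''(\alpha)[\dot\alpha,\dot\alpha]=\partial_\alpha^2I[\dot\alpha,\dot\alpha]+\operatorname*{crit}_{\varphi\in X}\big\{\partial_u^2I[\varphi,\varphi]+2\,\partial_\alpha\partial_uI[\dot\alpha,\varphi]\big\},
$$

where the derivatives are taken at $(\alpha,u^\alpha)$. By Lemma 5.3,

$$
\max_j\|u^\alpha-V\|_{C_j}=o(d^{\,\beta+2}),\qquad\|u^\alpha-V\|_{L^p(\mathcal T)}\le C(\varepsilon+d^{\,\beta+9/4}).
$$

These bounds, and the bounds on $\mathcal D_j$, have three consequences.

- The term $\partial^2_\alpha I[\dot\alpha,\dot\alpha]$ differs from the first term of (3.8) by $o(d^n)$.
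- We have $\|\partial_\alpha\partial_uI[\dot\alpha,\cdot]-\mathfrak f_{\dot\alpha}\|=o(d^{\,\beta+2})$.
- On functions supported in $\mathcal T$, the form $\partial_u^2I$ differs from $J''_{\mathbb S}(V)$ in norm by at most $C\big(\varepsilon+|\alpha|+\|u^\alpha-V\|_{L^p(\mathcal T)}^{2/\beta}\big)=o(d^2)$.

Apply (P2) at $\varphi=-\chi\psi_{\dot\alpha}$, and use (3.7) and (3.9). We obtain

$$
\mathscr F''(\alpha)=\mathbf M+o(d^n)\qquad\text{for }|\alpha|\le d^{9/4}.\tag{5.6}
$$

**The gradient.** Since $V$ is an exact solution on $\mathbb S$, we have $\partial_\alpha\mathcal B(V,V)=0$ at $\alpha=0$. Thus $\nabla\mathscr F(0)\cdot\dot\alpha$ is the sum of $\langle\mathfrak f_{\dot\alpha},v_1+\phi_1\rangle$, of the terms coming from the $\mathcal D_j$, and of terms quadratic in $v_1+\phi_1$.

The function $v_1$ contributes $O(\varepsilon d^{2\beta})$ to each dilation component. In the translation components, $\mathfrak f$ annihilates constants, by reflection symmetry. So there $v_1$ contributes only $O(\varepsilon d^{\,2\beta+1})$.

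The function $\phi_1$ contributes a vector of norm $O(\varepsilon d^{\,\beta+3})$.

To estimate $\partial\mathcal D_j(u^0,u^0)$, write $u^0=-U_j+(V+U_j+v_1)+\phi_1$. The middle term is bounded in $C_j$, and its norm $\|\cdot\|_{C_j}$ is $O(d^\beta)$. So these terms form a vector of norm $O(d^{\,4\beta-1/2}\log k)$. The quadratic terms are smaller.

Using $\beta\ge\frac52$, we conclude that $\nabla\mathscr F(0)=\mathbf g_1+\mathbf g_2$, where $\mathbf g_1$ is a dilation and

$$
|\mathbf g_1|\le Cd^{\,3\beta+1},\qquad|\mathbf g_2|\le Cd^{\,3\beta+2}\log k .
$$

By Proposition 3.3, $\mathbf M^{-1}$ maps the $\mathcal A$-component of $\nabla\mathscr F(0)$ to a vector of norm at most $Cd^\beta\log k=o(d^{9/4})$. The contraction principle and (5.6) give $\bar\alpha$. Since $\|\mathbf M\|\le Cd^{2\beta}$, the energy changes by $O(d^{4\beta}\log^2k)=o(\varepsilon^2)$. ∎

Define

$$
u=S_{\bar\alpha}u^{\bar\alpha},\qquad F(z,e,\lambda,O)=J(u).
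$$

The function $u$ is a critical point of $J$ on $S_{\bar\alpha}X$. The spaces $S_\alpha X$ are cut out by linear forms that depend smoothly on all the parameters. By the implicit function theorem, $F$ is of class $C^1$.

**Proposition 5.5.** (a) *We have $\nabla_zF=(1+O(\varepsilon))\nabla_{\mathcal Z}J+O(\varepsilon^2)$.*

(b) *At a critical point of $F$, the function $u$ solves (1.1).*

*Proof.* (a) Write $u=tz+y$ with $y\in\mathcal Y$. Then $t=1+O(\varepsilon)$. Given a unit vector $\dot z\in T_z\mathcal Z$, choose $\dot z^\sharp\in\dot z+\mathcal Y$ annihilated by the $\zeta_B^i$ and by the transported $\zeta_j^i$. We can do this with $\|\dot z^\sharp-\dot z\|\le C\lambda^\beta$. These forms do not depend on $z$, so

$$
\partial_zF[\dot z]=tJ'(u)\dot z^\sharp=tJ'(u)\dot z+O(\varepsilon^2).
$$

Differentiating the identity in Lemma 2.1(a) gives $J''(z)[\dot z,y]=0$ for $y\in\mathcal Y$, and $J''(z)[\dot z,z]=-J'(z)\dot z$. Therefore $J'(u)\dot z=(2-t)J'(z)\dot z+\mathcal R$, where

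$$
|\mathcal R|\le C\int_M\min\{|u-z|^2,|u-z|^{p-1}\}+C\int_{\partial M}\min\{|u-z|^2,|u-z|^{q-1}\}.
$$

Outside $\mathcal T$, we have $u-z=\iota V+O(\varepsilon)$ in $H^1$. On $\mathcal T$ we use the power $p-1$. This gives $|\mathcal R|\le C(\lambda^\beta+\varepsilon^2)\le C\varepsilon^2$.

(b) On $\Sigma_z$, the form $J'(u)$ is a linear combination of the $\zeta_B^i$ and of the transported $\zeta_j^i$. Let $c_j^i$ be the coefficients of the latter, and put $\tilde c_j=(c_j^0,\frac d\delta c_j^1,\dots,\frac d\delta c_j^n)$. The derivative of the critical value with respect to $\alpha$, $O$, $e$ or $\lambda$ is obtained by differentiating the constraints.

Only the $\zeta_j^i$ depend on $(\alpha,O)$. By (3.5), the derivative in the direction $\dot\alpha$ is $\tilde c\cdot(\dot\alpha+o(|\dot\alpha|))$. A variation of $O$ moves the coordinates near the ring by a Killing field $Y$, up to $O(\varepsilon)$ in $C^1$. The same computation gives the derivative $\tilde c\cdot(\alpha^Y+o(|\alpha^Y|))$. The space $\mathcal A$ and the vectors $\alpha^Y$ together span all directions. Hence $\tilde c=0$.

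Next, vary $\log\lambda$, and move $x_e$ with speed $\lambda$. On the supports of the $\zeta_B^i$, the coordinates then move by fields that converge to the dilation and to the translations of $\mathbb R^n_+$. There $u\to1$, and these fields applied to $1$ span $\ker Q$. So the coefficients of the $\zeta_B^i$ vanish, and $J'(u)=0$ on $\Sigma_z$.

Finally, $0=\partial_zF[\dot z]=tJ'(u)\dot z$ for all $\dot z\in T_z\mathcal Z$. By Lemma 2.1(a), $J'(u)=0$. ∎

## 6. The proof of Theorem 1.1

By Propositions 5.2 and 5.4,

$$
F=J(z)+\mathsf c_k+\varepsilon^2(\Xi+o(1)),\qquad\Xi=\Phi(\gamma)+\ell_\gamma(H)-\mathfrak q(H)-\tfrac\omega2z(x_e)\,\varepsilon^{-2}\lambda^\beta .
$$

By Lemma 4.1(a), $\Phi$ attains its maximum $\Phi_*$. Take a frame $e_*$ at a nonumbilic point. By Lemma 4.1(c) and the invariance of $\Phi$, there is a maximizer $\gamma_*=O_*\gamma_0$ with $\ell_{\gamma_*}(x_nA_{e_*})>0$. Fix $s>0$ so small that

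$$
4\kappa:=s\,\ell_{\gamma_*}(x_nA_{e_*})-s^2\mathfrak q(x_nA_{e_*})>0 .
$$

At the point $\mathbf p_*=(e_*,s\varepsilon,O_*)$ we have $H\to s\,x_nA_{e_*}$. Also $\varepsilon^{-2}\lambda^\beta\to0$ there, because $\beta>2$. So $\Xi\to\Phi_*+4\kappa$ at $\mathbf p_*$.

We now choose $D$ and $\Lambda$, and examine the three parts of $\partial\Omega$.

- If $\operatorname{dist}(\gamma,\partial B)=D$, Lemmas 2.2 and 4.1 give $\Xi\le C-cD^{7/2-n}+CD^{4-n}$, with constants independent of $\Lambda$. Fix $D<\operatorname{dist}(\gamma_*,\partial B)$ so small that this is less than $\Phi_*$.
- If $|H|^2+\varepsilon^{-2}\lambda^\beta=\Lambda^2$, then $\Xi\le\Phi_*+C_D\Lambda-c\Lambda^2$. Fix $\Lambda>s|x_nA_{e_*}|$ so large that this is less than $\Phi_*$.
- If $\lambda=\varepsilon^2$, then $H\to0$, and so $\Xi\le\Phi_*+o(1)$.

Set $\mathsf l=\mu_1(M)+\mathsf c_k+\varepsilon^2(\Phi_*+2\kappa)$. Consider the compact set

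$$
\mathcal C=\{(z,\mathbf p)\in\mathcal Z\times\Omega:F(z,\mathbf p)\ge\mathsf l\}.
$$

For large $k$, the point $\mathbf p_*$ is interior to $\Omega$, and $\mathcal C$ contains $\mathcal Z\times\{\mathbf p_*\}$.

If $(z,\mathbf p)\in\mathcal C$ and either $\mathbf p\in\partial\Omega$ or $z\in\partial\mathcal Z$, then $J(z)-\mu_1(M)\ge\kappa\varepsilon^2$. By Lemma 2.1(b), $|\nabla_{\mathcal Z}J|\ge c\varepsilon^{2\theta}$, which is much larger than $\varepsilon^2$. By Proposition 5.5(a), the field $(\nabla_{\mathcal Z}J,0)$ strictly increases $F$ at all such points.

Suppose that $F$ has no critical point in $\mathcal C$. A partition of unity then gives a smooth field that strictly increases $F$ on $\mathcal C$ and equals $(\nabla_{\mathcal Z}J,0)$ near those boundary points. Follow its trajectories starting from $\mathcal Z\times\{\mathbf p_*\}$.

They cannot reach $\mathcal Z\times\partial\Omega$, because $\mathbf p$ is constant along trajectories near that part of $\mathcal C$. They cannot stay in $\mathcal C$ forever, because $F$ increases at a definite rate. So they leave through $\partial\mathcal Z\times\Omega$, and they do so transversally, by Lemma 2.1(c).

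If $\partial\mathcal Z$ is empty, this is already a contradiction. Otherwise, the $z$-component of the exit point defines a retraction of the compact manifold $\mathcal Z$ onto $\partial\mathcal Z$. No such retraction exists, as one sees from homology with $\mathbb Z_2$ coefficients.

Hence $F$ has a critical point in $\mathcal C$. By Proposition 5.5(b), it gives a solution $u_k$ of (1.1). At this point $\nabla_{\mathcal Z}J=O(\varepsilon^2)$, so $J(z)\to\mu_1(M)$. The formula for $J(u_k)$ now follows from Proposition 3.2(a).

Near each small bubble, $u_k$ is close to $-U_j$, so it takes negative values. On $\partial\mathcal T$ we have $u_k\to1$ uniformly, by interior regularity. Thus $\varphi=u_k^-1_{M\smallsetminus\mathcal T}$ belongs to $H^1(M)$. Since $W_0>0$ outside $\mathcal T$, the $L^p$-norm of $\varphi$ tends to zero. Testing (1.1) with $\varphi$ gives $\|\varphi\|^2\le a_n\int|\varphi|^p$, and so $\varphi=0$ for large $k$.

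By the maximum principle and Hopf's lemma, $u_k>0$ outside $\mathcal T$, and in particular on $\partial M$. This completes the proof. ∎

## Appendix A. The proof of Lemma 2.2

Rescale $B$ to the cap $\{\theta\le\theta_0\}$ of the unit sphere, and put $\varkappa=\cot\theta_0<0$. Up to a positive factor,

$$
\mathcal I(\hat g)=\int_B\big(R_{\hat g}-(n-1)(n-2)\big)+2\int_{\partial B}\big((n-1)h_{\hat g}-(n-2)\varkappa\big).
$$

Let $\mathrm{II}$ denote the second fundamental form. The first variation in the direction $E$ is

$$
-\int_B\Big\langle\operatorname{Ric}-\tfrac12\big(R-(n-1)(n-2)\big)\hat g,E\Big\rangle-\int_{\partial B}\Big\langle\mathrm{II}-\big((n-1)h-(n-2)\varkappa\big)\hat g,E^\top\Big\rangle .
$$

It vanishes at $g_0$.

Let $E$ be smooth. Minimize the $L^2$-norm of the trace-free part of $E-\mathscr L_Yg_0$ over fields $Y$ tangent to $\partial B$. As in [3], this gives

$$
E=T+\mathscr L_Yg_0+\varphi g_0,
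$$

where $T$ is smooth, trace-free and divergence-free, and $T(\nu,\cdot)$ is normal on $\partial B$.

Put $u=T(\partial_\theta,\partial_\theta)$. If $Z$ is a conformal Killing field of the sphere, then $\int_{\partial B}uZ_\nu=0$. So $u|_{\partial B}$ has no spherical harmonics of degree $0$ or $1$.

The linearization of the interior tensor above is $\frac12\nabla^*\nabla T+T$. On $\partial B$ we have

$$
\nabla_aT_{b\nu}=\varkappa(u\,g_{ab}-T_{ab}),\qquad\nabla_\nu T_{\nu\nu}=-n\varkappa u .
$$

It follows that

$$
\mathrm{II}'_{ab}=\tfrac12\nabla_\nu T_{ab}+\varkappa T_{ab}-\tfrac12\varkappa u\,g_{ab},\qquad(n-1)h'(T)=\tfrac12\varkappa u .
$$

An integration by parts now gives

$$
\mathcal I''(T,T)=-\frac12\int_B|\nabla T|^2-\int_B|T|^2+\frac{n+2}2|\varkappa|\int_{\partial B}u^2.\tag{A.1}
$$

Also $R'(T)=0$ and $\int_{\partial B}h'(T)=0$. Hence $Q(w_T,1)=0$, and (2.2) gives

$$
\mathfrak q(E)=\mathfrak q(T)\ge-\tfrac12\mathcal I''(T,T).
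$$

We claim that

$$
\int_B|\nabla T|^2\ge(n+2)|\varkappa|\int_{\partial B}u^2.\tag{A.2}
$$

Write $s=\sin\theta$, $c=\cos\theta$ and $u'=\partial_\theta u$. Let $\mathsf D$ be the covariant derivative on the spheres $\theta=\text{const}$, and let $a,b,l$ be tangential indices. Put

$$
v=T(\partial_\theta,\cdot)^\top,\qquad w_a=\nabla_aT_{\theta\theta}=\mathsf D_au-2\tfrac csv_a .
$$

The tangential traces of $\nabla_\theta T_{bl}$, $\nabla_aT_{b\theta}$ and $\nabla_aT_{bl}$ are $-u'$, $-u'$ and $-w_a$, respectively. The second of these tensors occurs twice in $|\nabla T|^2$. Hence

$$
|\nabla T|^2\ge\frac{n+2}{n-1}\big(u'^2+\mathsf a|w|^2\big),\qquad\mathsf a=\frac n{n+2}.
$$

Set $y=u'+(n-1)\frac csu$. The divergence condition reads $\operatorname{div}_{\mathsf D}v=-(y+\frac csu)$.

Expand in spherical harmonics on $S^{n-1}$. The components of degrees $0$ and $1$ do not contribute to the right side of (A.2). Consider a component with eigenvalue $\mu\ge2n$. On each sphere, the corresponding part of $\int|w|^2$ is at least

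$$
\frac{s^2}\mu\int(\operatorname{div}_{\mathsf D}w)^2=\frac1\mu\int\Big(\frac{\mu-2c^2}s\,u-2cy\Big)^2 .
$$

Minimizing over $y$, we find

$$
y^2+\frac{\mathsf a}\mu\Big(\frac{\mu-2c^2}su-2cy\Big)^2\ge\frac{\mathsf a(\mu-2)^2}{\mu+4\mathsf a}\,\frac{u^2}{s^2}\ge\frac{2(n-1)^2}{n+4}\,\frac{u^2}{s^2}\ge(n-1)\frac{u^2}{s^2}.
$$

Consequently, for each such component,

$$
\int_B\big(u'^2+\mathsf a|w|^2\big)\ge\int_B\Big(u'^2-y^2+(n-1)\frac{u^2}{s^2}\Big)=-(n-1)\int_B\operatorname{div}\Big(\frac cs\,u^2\partial_\theta\Big)=(n-1)|\varkappa|\int_{\partial B}u^2 .
$$

Summing over the components proves (A.2). Together with (A.1), it shows that $\mathfrak q(E)\ge c_1\int_B|T|^2$ for some $c_1>0$.

The map $E\mapsto T$ is an orthogonal projection in $L^2$. By cutting off near $P$, the last inequality therefore holds for $E=H\in\mathcal H$.

Suppose that $\mathfrak q(H)=0$. Then $T=0$. By Korn's inequality, $H$ is the trace-free part of $\mathscr L_Ydx^2$ for some field $Y$ tangent to $\partial\mathbb R^n_+$. The third derivatives of $Y$ are linear combinations of second derivatives of $H$, so $Y$ is a polynomial. Thus $H$ is trivial, and $H=0$. ∎

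## Appendix B. The proofs of Lemmas 3.1 and 5.1

We treat $J''(W_0)$ on $X$. The form $J''(z+\iota v_0)$ is handled by omitting the small bubbles. Lemma 3.1 is obtained by omitting the ground state and replacing $B$ with $\mathbb S$.

Put $s=\lambda+\operatorname{dist}_g(\cdot,x_e)$. We use (3.1) on $\mathcal T$, together with

$$
\int_Ms^{-2}\varphi^2+\int_{\partial M}s^{-1}\varphi^2\le C\|\varphi\|^2 .
$$

These Hardy inequalities show that $J''(W_0)$ is uniformly bounded.

Choose logarithmic cut-off functions as follows. The function $\chi_j$ equals $1$ within distance $d^{7/4}$ of $\xi_j$, and vanishes beyond distance $d^{3/2}$. The function $\chi_M$ vanishes for $s\le\lambda^{2/3}$, and equals $1$ for $s\ge\lambda^{1/3}$. Then $|\nabla\chi_j|=o(1)/r$ and $|\nabla\chi_M|=o(1)/s$. Put $\chi_B=1-\chi_M-\sum_j\chi_j$.

To each of these functions $\chi_i$ we associate a model form $\mathcal L_i$ and a model space.

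- For $\chi_M$, take $J''(z)$ on $\Sigma_z$.
- For $\chi_B$, take $Q$ on the common kernel of the $\zeta_B^l$.
- For $\chi_j$, take the linearization at $U_\circ$ in $D^{1,2}(\mathbb R^n)$, on the common kernel of the $\zeta^l$.

Each model form is invertible on its space. This follows from Lemma 2.1(a) in the first case. In the other two, the form is Fredholm and the space is a complement of its kernel.

Each constraint is supported in a region where the corresponding cut-off function equals $1$. So, if $\varphi\in X$, then $\chi_i\varphi$ belongs to the $i$-th model space. Choose $\varphi_i'$ in that space with

$$
\|\varphi'_i\|=\|\chi_i\varphi\|,\qquad\mathcal L_i[\chi_i\varphi,\varphi_i']\ge c\|\chi_i\varphi\|^2 .
$$

Then $\varphi'=\sum\chi_i\varphi'_i$ belongs to $X$. By the Hardy inequalities and the bounded overlap of the supports, $\|\varphi'\|\le C\|\varphi\|$ and $\sum\|\chi_i\varphi\|^2\ge c\|\varphi\|^2$.

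On the support of $\chi_i$, the metric differs from that of the model by $o(1)$. The interior potentials differ by $o(1)r^{-2}$ in $\mathcal T$ and by $o(1)s^{-2}$ elsewhere. The boundary potentials differ by $o(1)s^{-1}$. These bounds follow from (3.2), Proposition 3.2, (5.2) and (5.3).

The commutator terms are integrals of $\nabla\chi_i\cdot(\varphi\nabla\varphi_i'-\varphi_i'\nabla\varphi)$, and they carry the same small factors. Applying the Hardy inequalities once more, we get

$$
J''(W_0)[\varphi,\varphi']=\sum_i\mathcal L_i[\chi_i\varphi,\varphi_i']+o(\|\varphi\|^2)\ge c\|\varphi\|^2 .
$$

Since $J''(W_0)$ is symmetric, it is uniformly invertible on $X$. ∎

## References

[1] B. Ammann and E. Humbert, *The second Yamabe invariant*, J. Funct. Anal. 235 (2006).

[2] S. Brendle, *Convergence of the Yamabe flow in dimension 6 and higher*, Invent. Math. 170 (2007).

[3] S. Brendle and S.-Y. S. Chen, *An existence theorem for the Yamabe problem on manifolds with boundary*, J. Eur. Math. Soc. 16 (2014).

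[4] X. Chen, Y. Ruan and L. Sun, *The Han–Li conjecture in constant scalar curvature and constant boundary mean curvature problem on compact manifolds*, Adv. Math. 358 (2019); arXiv:1805.09597.

[5] X. Chen and L. Sun, *Existence of conformal metrics with constant scalar curvature and constant boundary mean curvature on compact manifolds*, Commun. Contemp. Math. 21 (2019); arXiv:1611.00229.

[7] P. Cherrier, *Problèmes de Neumann non linéaires sur les variétés riemanniennes*, J. Funct. Anal. 57 (1984).

[8] M. Clapp, B. Pellacci and A. Pistoia, *Sign-changing solutions to the Yamabe problem on manifolds with boundary*, arXiv:2511.10553.

[9] M. Clapp, B. Pellacci and A. Pistoia, *Sign-changing solutions to the Yamabe problem on a spherical cap*, arXiv:2605.29045.

[10] M. Clapp, B. Pellacci and A. Pistoia, *A least-energy nodal solution for the Yamabe problem with negative mean curvature on the boundary*, arXiv:2611.39013.

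[11] M. del Pino, M. Musso, F. Pacard and A. Pistoia, *Large energy entire solutions for the Yamabe equation*, J. Differential Equations 251 (2011).

[12] W. Y. Ding, *On a conformally invariant elliptic equation on $\mathbb R^n$*, Comm. Math. Phys. 107 (1986).

[13] J. F. Escobar, *The Yamabe problem on manifolds with boundary*, J. Differential Geom. 35 (1992).

[14] J. F. Escobar, *Conformal deformation of a Riemannian metric to a constant scalar curvature metric with constant mean curvature on the boundary*, Indiana Univ. Math. J. 45 (1996).

[15] Z.-C. Han and Y. Y. Li, *The Yamabe problem on manifolds with boundary: existence and compactness results*, Duke Math. J. 99 (1999).

[16] Z.-C. Han and Y. Y. Li, *The existence of conformal metrics with constant scalar curvature and constant boundary mean curvature*, Comm. Anal. Geom. 8 (2000).

[17] S. Łojasiewicz, *Ensembles semi-analytiques*, IHES notes, 1965.

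[18] M. Musso and J. Wei, *Nondegeneracy of nodal solutions to the critical Yamabe problem*, Comm. Math. Phys. 340 (2015); arXiv:1406.5938.

[19] B. Premoselli and F. Robert, *One-bubble nodal blow-up for asymptotically critical stationary Schrödinger-type equations*, J. Funct. Anal. 288 (2025).

[20] F. Robert and J. Vétois, *Sign-changing solutions to elliptic second order equations: glueing a peak to a degenerate critical manifold*, Calc. Var. Partial Differential Equations 54 (2015).

[21] L. Sun, J. Wei and W. Yang, *On Brezis' first open problem: a complete solution*, preprint, 2025.

[22] J. Wei and S. Yan, *Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$*, J. Funct. Anal. 258 (2010).
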